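\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\epsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\epr}{\hfill$\Box$\par\medskip}
\DeclareMathOperator*{\Argmin}{Argmin}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A short proof of the accuracy guarantees for $\ell_1$-recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the risk bounds of Juditsky and Nemirovski for regular and penalized $\ell_1$-recovery. We replace the $s$ largest magnitudes in the recovery error by their power mean and bound the $\ell_1$-norm of the resulting vector. This one estimate covers both routines, all the conditions $\bH_{s,q}(\kappa)$ and all the norms $\|\cdot\|_p$ with $p\le q$. For $q<\infty$ it also lowers the constant in the bounds from 3 to 2.

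We then prove the accompanying oracle inequality, with its original constants, using the Cauchy--Schwarz inequality in place of Donoho's theorem on linear estimation.
\end{abstract}

\section{Introduction}\label{sec:intro}
Estimators based on $\ell_1$-minimization, such as Lasso \cite{Tib} and the Dantzig Selector \cite{CT}, are the standard means of recovering a sparse signal $x\in\bR^n$ from an observation
\[
y=Ax+\sigma\xi\in\bR^m,\qquad \xi\sim N(0,I_m).
\]
Their analysis usually rests on properties of the sensing matrix $A$, like Restricted Isometry \cite{CT} or Restricted Eigenvalue \cite{BRT}, for which no efficient test is known. Juditsky and Nemirovski \cite{JN} avoid this difficulty by measuring the fit of a candidate $v$ by $\|H^T(Av-y)\|_\infty$, with a {\em contrast matrix} $H$ chosen by the statistician. Their main theorem says that under a verifiable condition $\bH_{s,\infty}(\kappa)$, $\kappa<1/2$, two estimators built in this way obey, on a single event of probability at least $1-\e$,
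\begin{equation}\label{eq:headline}
\|\wh x-x\|_p\le C s^{1/p}\sigma\sqrt{\ln(n/\e)}\quad\mbox{for all $s$-sparse $x$ and all $p\in[1,\infty]$},
\end{equation}
where $C$ depends only on $\kappa$ and on the largest length of a column of $H$. The precise form, which allows for nearly sparse signals and a bounded nuisance, is \cite[Propositions 2 and 4]{JN}. The general form, for conditions $\bH_{s,q}(\kappa)$ and $p\le q$, is \cite[Proposition 7]{JN}.

The proof in \cite{JN} has four stages. One passes from $\bH_{s,q}$ to $\bH_{s,1}$ and bounds the $\ell_1$-error; returns to $\bH_{s,q}$ and bounds the $s$ largest entries of the error; estimates the other entries in $\ell_q$, if $q<\infty$; and interpolates between $\ell_1$ and $\ell_q$. This is done for each estimator in turn. Later versions of the theorem are in \cite{JKNP} and \cite[Chapter 1]{JNbook}. Foucart and Rauhut \cite[Theorems 4.20 and 4.25]{FR} keep $\|\wh x\|_1-\|x\|_1$ as a free term, so that one inequality serves for constrained and penalized estimators (see \cite{PJ}), but they too go through the first three stages. Shorter arguments are known in two special cases. The first stage suffices for the $\ell_1$-error alone \cite{JKN}. And if $x$ is exactly sparse and $\|\wh x\|_1\le\|x\|_1$, then the whole error is controlled by its $s$ largest entries \cite{TN}, \cite[Observation 2.1]{JN26}.

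We show that the full theorem needs only the first stage, provided it is applied to a slightly larger quantity than the $\ell_1$-error. The plan is as follows.
\begin{enumerate}
\item In Section \ref{sec:bounds} we introduce this quantity, the {\em leveled $\ell_1$-error}, and state the main theorem (Proposition \ref{prop:main}). The constants are those of \cite{JN} for $q=\infty$ and are smaller for $q<\infty$. The complete proof is in Appendix \ref{app:main} and uses nothing from the later sections.
\item In Section \ref{sec:contrast} we obtain the verifiability of $\bH_{s,\infty}(\kappa)$ and the construction of the best contrast matrix from one separation argument.
\item In Section \ref{sec:oracle} we give an elementary derivation of the oracle inequality of \cite{JN}.
\item In Section \ref{sec:ext} we record the entrywise variants of the bounds, and note that the same proof sharpens the standard estimate under the robust null space property.
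\end{enumerate}
The Appendix contains the proofs.

\section{Risk bounds for $\ell_1$-recovery routines}\label{sec:bounds}
\subsection{Problem statement}
\paragraph{Notation.} Fix an integer $s$, $1\le s\le n$. The vector $z^s$ retains $s$ entries of $z\in\bR^n$ of largest magnitude and is zero elsewhere, and $\|z\|_{s,q}=\|z^s\|_q$. The vector $z_I$ retains the entries indexed by $I\subset\{1,\dots,n\}$, and $J$ is always the complement of $I$.

\paragraph{The problem.} The setting is that of \cite{JN}. We observe
\begin{equation}\label{eq:obs}
y=Ax+u+\sigma\xi,\qquad \xi\sim N(0,I_m),\quad u\in\cU,
\end{equation}
where $A\in\bR^{m\times n}$, $\sigma>0$ and the nonempty convex compact set $\cU=-\cU\subset\bR^m$ are known. The signal belongs to
\[
X(s,\upsilon)=\{x\in\bR^n:\ \|x-x^s\|_1\le\upsilon\}.
\]
For $\e\in(0,1)$, the risk $\Risk_p(\wh x(\cdot)|\e,\sigma,s,\upsilon)$ of an estimator is the infimum of those $\delta$ for which, with probability at least $1-\e$, the bound $\|\wh x(y)-x\|_p\le\delta$ holds simultaneously for all $x\in X(s,\upsilon)$ and $u\in\cU$.

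\paragraph{Norm $\nu(\cdot)$.} For $h\in\bR^m$ and $H=[h_1,\dots,h_n]\in\bR^{m\times n}$ put
\[
\nu(h)=\max_{u\in\cU}u^Th+\sigma\sqrt{2\ln(n/\e)}\,\|h\|_2,\qquad \nu(H)=\max_i\nu(h_i).
\]

\paragraph{Conditions $\bH_{s,q}(\kappa)$.} For $q\in[1,\infty]$ and $\kappa\ge0$, the matrix $H$ satisfies $\bH_{s,q}(\kappa)$ if
\begin{equation}\label{eq:cond}
\forall z\in\bR^n:\quad s^{-1/q}\|z\|_{s,q}\le\|H^TAz\|_\infty+s^{-1}\kappa\|z\|_1 .
\end{equation}

\subsection{The leveled $\ell_1$-error}
With a vector $z$ we associate two numbers,
\begin{equation}\label{eq:tL}
t=s^{-1/q}\|z\|_{s,q},\qquad L=st+\|z-z^s\|_1 .
\end{equation}
Thus $t$ is the power mean of order $q$ of the $s$ largest magnitudes in $z$, and $L$ is what $\|z\|_1$ becomes when each of these magnitudes is replaced by $t$.

\begin{lemma}\label{lem:level}
Let $H$ satisfy $\bH_{s,q}(\kappa)$, and let $x\in X(s,\upsilon)$ and $v\in\bR^n$. Put $z=v-x$ and $r=\|H^TAz\|_\infty$, and define $t,L$ by {\rm(\ref{eq:tL})}. Then
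\[
\begin{array}{ll}
(a)&\|z\|_p\le L^{1/p}\,t^{1-1/p}\quad\mbox{for }1\le p\le q,\\[3pt]
(b)&st\le sr+\kappa L,\\[3pt]
(c)&(1-2\kappa)L\le\|v\|_1-\|x\|_1+2sr+2\upsilon .
\end{array}
\]
\end{lemma}
With $\|z\|_1$ in place of $L$, inequality $(c)$ is the usual $\ell_1$-bound. Its derivation already allows $st$ for the $s$ largest entries, so the passage from $\|z\|_1$ to $L$ is free. The gain is that $L\ge st$: a bound on $L$ is also a bound on $t$, and hence by $(a)$ on every norm $\|z\|_p$ with $p\le q$.

The use of $L$ is the new point of the proof. The triangle inequality behind $(c)$ is classical (see, e.g., \cite{CRT}), the free term $\|v\|_1-\|x\|_1$ is borrowed from \cite{FR}, and the noise is handled as in \cite{JN}.

\subsection{Regular and penalized $\ell_1$ recoveries}
The two estimators of \cite{JN} are
\begin{align}
\wh x_\reg(y)&\in\Argmin_v\left\{\|v\|_1:\ |h_i^T(Av-y)|\le\rho_i,\ i=1,\dots,n\right\},\label{eq:reg}\\
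\wh x_\pen(y)&\in\Argmin_v\left\{\|v\|_1+\theta s\|H^T(Av-y)\|_\infty\right\}.\label{eq:pen}
\end{align}
Any minimizer may be taken, and we put $\wh x_\reg(y)=0$ if (\ref{eq:reg}) is infeasible. Throughout, $\theta>0$, $\rho_i\ge\nu(h_i)$ for all $i$, and $\wh\rho=\max_i\rho_i$.

\begin{proposition}[main theorem]\label{prop:main}
The set
\[
\Xi=\left\{\xi:\ |h_i^T\xi|\le\sqrt{2\ln(n/\e)}\,\|h_i\|_2,\ i=1,\dots,n\right\}
\]
has probability at least $1-\e$. Let $H$ satisfy $\bH_{s,q}(\kappa)$ with $\kappa<1/2$, and let $\theta=2$. Then for all $\xi\in\Xi$, $u\in\cU$, $\upsilon\ge0$, $x\in X(s,\upsilon)$ and $1\le p\le q$,
\begin{align}
\|\wh x_\reg(y)-x\|_p&\le\frac{(2s)^{1/p}}{1-2\kappa}\left(s^{-1}\upsilon+\wh\rho+\nu(H)\right),\label{eq:regbound}\\
\|\wh x_\pen(y)-x\|_p&\le\frac{2s^{1/p}}{1-2\kappa}\left(s^{-1}\upsilon+2\nu(H)\right).\label{eq:penbound}
\end{align}
In particular, the right-hand sides bound the risks $\Risk_p$ of the two estimators.
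\end{proposition}
For $q=\infty$ this is exactly \cite[Propositions 2 and 4]{JN}; taking $\cU=\{0\}$, $\upsilon=0$ and $\rho_i=\nu(h_i)$ gives (\ref{eq:headline}). For general $q$ it contains \cite[Proposition 7]{JN}, where the factors are $(3s)^{1/p}$ and $3s^{1/p}$. (In the special case $\upsilon=0$, the factor $(2s)^{1/p}$ in (\ref{eq:regbound}) can also be deduced from the inequality in \cite[Observation 2.1]{JN26}.)

\section{Building the contrast matrix $H$}\label{sec:contrast}
In \cite[Lemmas 1 and 3]{JN}, which build on \cite{JNCS}, the tractability of $\bH_{s,\infty}(\kappa)$ is derived from the minimax theorem and from conic duality. The following form of that duality serves both purposes. Here $e_1,\dots,e_n$ is the standard basis of $\bR^n$.

\begin{lemma}\label{lem:sep}
Let $W=-W\subset\bR^m$ be nonempty, convex and compact, and let $\gamma\ge0$. The following are equivalent:
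\begin{itemize}
\item[\rm(i)] $\|z\|_\infty\le\max_{h\in W}h^TAz+\gamma\|z\|_1$ for all $z\in\bR^n$;
\item[\rm(ii)] for every $i$ there is $h_i\in W$ with $\|A^Th_i-e_i\|_\infty\le\gamma$;
\item[\rm(iii)] some $m\times n$ matrix with columns in $W$ satisfies $\bH_{s,\infty}(s\gamma)$.
\end{itemize}
Any vectors as in {\rm(ii)} can serve as the columns in {\rm(iii)}.
\end{lemma}
To test a given $H$, let $W$ be the convex hull of the columns of $H$ and $-H$. Then (i) is the condition $\bH_{s,\infty}(s\gamma)$ itself, and (ii) consists of $n$ linear feasibility problems. To design $H$, let $W$ be a $\nu$-ball. We see that, among the matrices satisfying $\bH_{s,\infty}(s\gamma)$, one with the least $\nu(H)$ is obtained by solving the $n$ convex programs $\min_h\{\nu(h):\|A^Th-e_i\|_\infty\le\gamma\}$.

\section{Oracle inequality}\label{sec:oracle}
Let $S\le n$ be a positive integer and let $\omega>0$. The next assumption, taken from \cite{JN}, says that $S$-sparse signals can be estimated entrywise once their support is revealed.
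\begin{quote}
$\bO(S,\omega)$: whenever $i\in I\subset\{1,\dots,n\}$ and $|I|=S$, there is a Borel function $\cR_{i,I}$ of the observation (\ref{eq:obs}) such that $\Prob\{|\cR_{i,I}(y)-x_i|\ge\omega\}\le\e$ for each $x$ supported on $I$ and each $u\in\cU$.
\end{quote}

\begin{proposition}[{\cite[Proposition 6]{JN}}]\label{prop:oracle}
Let $\e<1/16$, let $\bO(S,\omega)$ hold, and let
\begin{equation}\label{eq:range}
s\le\frac{\sigma\sqrt{2S\ln(1/\e)}}{4\omega\|A\|},
\end{equation}
where $\|A\|$ is the spectral norm. Put $\Lambda=\sqrt{1+\ln n/\ln(1/\e)}$. Then there is a matrix $H$ satisfying $\bH_{s,\infty}(1/4)$ with $\nu(H)\le2\Lambda\omega$. With this $H$, $\rho_i=\nu(h_i)$ and $\theta=2$, both recoveries obey
\begin{equation}\label{eq:oracle}
\Risk_p(\wh x(\cdot)|\e,\sigma,s,\upsilon)\le16s^{1/p}\left[\Lambda\omega+\frac{\upsilon}{4s}\right],\qquad 1\le p\le\infty .
\end{equation}
\end{proposition}
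The proof in \cite{JN} replaces $\cR_{i,I}$ by a linear estimate on a ball of signals, using Donoho's theorem \cite{Don} and a refinement of it, and then lets the radius of the ball tend to infinity. We never linearize $\cR_{i,I}$. We use only its sign, as a test between $x$ and $-x$, and apply Le Cam's two-point bound \cite{LeCam}, whose short proof is included. The argument is in the spirit of the converse in \cite[Section 4.2]{JKNP}, which starts from a different hypothesis: a single routine that is accurate for all signals.

\section{Extensions}\label{sec:ext}
\subsection{Entrywise conditions}
For $\gamma\in\bR^n_+$, the paper \cite{JN} also considers the condition
\[
\bH(\gamma):\qquad |z_i|\le|h_i^TAz|+\gamma_i\|z\|_1\quad\mbox{for all $z\in\bR^n$ and all $i$}.
\]
It implies $\bH_{s,\infty}(s\|\gamma\|_\infty)$, so Proposition \ref{prop:main} applies if $s\|\gamma\|_\infty<1/2$. For completeness we include the variants that keep track of the individual $\gamma_i$ and of $\theta$. They need no leveling, and their proof is essentially that of \cite{JN}.

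\begin{proposition}[{\cite[Propositions 1 and 3]{JN}}]\label{prop:entry}
Let $H$ satisfy $\bH(\gamma)$, and let $\xi\in\Xi$, $u\in\cU$, $x\in\bR^n$.
\par{\rm(i)} Put $z=\wh x_\reg(y)-x$ and $b_i=\rho_i+\nu(h_i)$. For every $I$ with $\gamma_I:=\sum_{i\in I}\gamma_i<1/2$,
\[
\|z\|_1\le\frac{2\|x_J\|_1+2\sum_{i\in I}b_i}{1-2\gamma_I},\qquad |z_i|\le b_i+\gamma_i\|z\|_1,\quad i=1,\dots,n.
\]
\par{\rm(ii)} Put $z=\wh x_\pen(y)-x$ and $g=\|\gamma\|_{s,1}$. If $\mu:=\min[\theta(1-g)-1,\,1-\theta g]>0$, then
\[
\|z\|_1\le\frac{2\|x-x^s\|_1+2\theta s\nu(H)}{\mu},\qquad
\|z\|_\infty\le\Big(\frac1{\theta s}+\|\gamma\|_\infty\Big)\|z\|_1+2\nu(H).
\]
\end{proposition}
The remaining error bounds of \cite[Section 2]{JN} follow from these by substitution and by the inequality $\|z\|_p\le\|z\|_1^{1/p}\|z\|_\infty^{1-1/p}$.

\subsection{The robust null space property}
Let $\|\cdot\|$ be a norm on $\bR^m$, $0\le\varrho<1$ and $\tau\ge0$. The $\ell_q$-robust null space property \cite[Definition 4.21]{FR} requires that
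\[
\forall z\in\bR^n:\quad\|z\|_{s,q}\le\varrho s^{1/q-1}\|z-z^s\|_1+\tau\|Az\| .
\]
Since $\|z-z^s\|_1=L-st$, this is precisely inequality $(b)$ of Lemma \ref{lem:level} with $\kappa=\varrho/(1+\varrho)$ and $r=\tau s^{-1/q}\|Az\|/(1+\varrho)$. Part $(a)$ holds for every vector, and the proof of $(c)$ uses the matrices only through $(b)$. As $t\le L/s$, we obtain for all $x,v\in\bR^n$ and $1\le p\le q$
\[
\|v-x\|_p\le\frac{1+\varrho}{1-\varrho}\,s^{\frac1p-1}\big(\|v\|_1-\|x\|_1+2\|x-x^s\|_1\big)+\frac{2\tau}{1-\varrho}\,s^{\frac1p-\frac1q}\|A(v-x)\| .
\]
This is \cite[Theorem 4.25]{FR} with the numerators $(1+\varrho)^2$ and $(3+\varrho)\tau$ lowered to $1+\varrho$ and $2\tau$, their values in the $\ell_1$ result \cite[Theorem 4.20]{FR}.

\appendix
\section{Proofs}
\subsection{Proofs for section \ref{sec:bounds}}\label{app:main}
\subsubsection{Proof of Lemma \ref{lem:level}}
For $p=q=\infty$, $(a)$ is an equality. Let $p\le q$ be finite. Power means increase with their order, so $\|z^s\|_p^p\le st^p$. No entry of $z-z^s$ exceeds $t$ in magnitude, so
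\[
\|z\|_p^p\le st^p+t^{p-1}\|z-z^s\|_1=t^{p-1}L .
\]
This is $(a)$. In particular $\|z\|_1\le L$, and (\ref{eq:cond}) gives $(b)$.

For any index set $I$, adding up $|v_i|-|x_i|\ge-|z_i|$ over $I$ and $|v_i|-|x_i|\ge|z_i|-2|x_i|$ over $J$ yields
\begin{equation}\label{eq:triangle}
\|v\|_1-\|x\|_1+2\|x_J\|_1\ge\|z_J\|_1-\|z_I\|_1 .
\end{equation}
Let $I$ be the support of $x^s$. Then $\|x_J\|_1\le\upsilon$. Since $|I|\le s$, the right-hand side of (\ref{eq:triangle}) is at least
\[
\|z-z^s\|_1-\|z^s\|_1\ \ge\ L-2st\ \ge\ (1-2\kappa)L-2sr,
\]
where the last step is $(b)$. This is $(c)$.\epr

\subsubsection{Proof of Proposition \ref{prop:main}}
A standard normal $\zeta$ satisfies $\Prob\{|\zeta|>a\}\le e^{-a^2/2}$ for $a\ge0$, so $\Prob\{\xi\notin\Xi\}\le n\cdot\e/n=\e$. For $\xi\in\Xi$ and $u\in\cU$ we have
\begin{equation}\label{eq:noise}
|h_i^T(Ax-y)|\le\nu(h_i),\qquad i=1,\dots,n .
\end{equation}
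Let $v$ be either estimate, and use the notation of Lemma \ref{lem:level}. By (\ref{eq:noise}), $r\le\|H^T(Av-y)\|_\infty+\nu(H)$. We compare $v$ with $x$ in the problem defining $v$; note that $x$ is feasible for (\ref{eq:reg}) by (\ref{eq:noise}). This gives
\begin{align}
&\|v\|_1\le\|x\|_1\quad\mbox{and}\quad r\le\wh\rho+\nu(H)&&\mbox{if }v=\wh x_\reg(y),\label{eq:optreg}\\
&\|v\|_1+\theta sr\le\|x\|_1+2\theta s\nu(H)&&\mbox{if }v=\wh x_\pen(y).\label{eq:optpen}
\end{align}
Put $b=\wh\rho+\nu(H)$ in the first case and $b=2\nu(H)$ in the second, and let $M=(b+s^{-1}\upsilon)/(1-2\kappa)$. As $\theta=2$, in both cases $\|v\|_1-\|x\|_1+2sr\le2sb$, and $(c)$ gives
\[
L\le2sM .
\]
Hence $t\le L/s\le2M$, and $(a)$ yields (\ref{eq:penbound}). In the regular case $(b)$ improves this to $t\le b+2\kappa M\le M$, and $(a)$ yields (\ref{eq:regbound}).\epr

\subsection{Proofs for sections \ref{sec:contrast}, \ref{sec:oracle}}
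\subsubsection{Proof of Lemma \ref{lem:sep}}
(i)$\Rightarrow$(ii): The right-hand side in (i) is the support function of the convex compact set $A^TW+[-\gamma,\gamma]^n$. It is at least $e_i^Tz$ for every $z$, so $e_i$ cannot be strictly separated from this set and therefore belongs to it.

\noindent(ii)$\Rightarrow$(iii): We have $|z_i-h_i^TAz|\le\gamma\|z\|_1$ for all $z$ and $i$.

\noindent(iii)$\Rightarrow$(i): If the columns of $H$ lie in $W=-W$, then $\|H^TAz\|_\infty\le\max_{h\in W}h^TAz$.\epr

\subsubsection{Proof of Proposition \ref{prop:oracle}}
Put $\lambda=\sigma\sqrt{\ln(1/\e)/2}$ and $\varphi(h)=\max_{u\in\cU}u^Th+\lambda\|h\|_2$, so that $\nu\le2\Lambda\varphi$. The norm $\varphi$ is the support function of $\cU+\{w:\|w\|_2\le\lambda\}$, so this set is the unit ball of the conjugate norm $\varphi_*$. We claim that
\begin{equation}\label{eq:sparse}
\|x\|_\infty\le\omega\varphi_*(Ax)\quad\mbox{for every $x$ with at most $S$ nonzero entries}.
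\end{equation}
Otherwise, after scaling, some such $x$ has an entry $x_i=\omega$, while $Ax=u+w$ with $u\in\cU$ and $\|w\|_2\le\lambda$. The signal--nuisance pairs $(x,-u)$ and $(-x,u)$ produce observations with laws $N(\pm w,\sigma^2I_m)$; let $f_\pm$ be their densities. Take an $S$-element set $I$ containing the support of $x$, and let $E=\{y:\cR_{i,I}(y)\le0\}$. The routine $\cR_{i,I}$ errs by at least $\omega$ on $E$ for the first pair, and outside $E$ for the second. Thus $\int_Ef_+\le\e$ and $\int_{E^c}f_-\le\e$. The Cauchy--Schwarz inequality, applied on $E$ and on $E^c$, gives
\[
\e^{1/4}\le e^{-\|w\|_2^2/(2\sigma^2)}=\int\sqrt{f_+f_-}\le2\sqrt\e .
\]
This contradicts $\e<1/16$ and proves (\ref{eq:sparse}).

Now let $z\in\bR^n$ be arbitrary. As in \cite{JN}, $\|z-z^S\|_2^2\le S^{-1}\|z^S\|_1\|z-z^S\|_1\le\|z\|_1^2/(4S)$. Since $\varphi_*\le\|\cdot\|_2/\lambda$, applying (\ref{eq:sparse}) to $z^S$ and then using (\ref{eq:range}) we get
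\[
\|z\|_\infty\le\omega\varphi_*(Az^S)\le\omega\varphi_*(Az)+\frac{\omega\|A\|}{2\lambda\sqrt S}\|z\|_1\le\omega\varphi_*(Az)+\frac{\|z\|_1}{4s}.
\]
Lemma \ref{lem:sep} with $W=\{h:\varphi(h)\le\omega\}$ supplies a matrix $H$ satisfying $\bH_{s,\infty}(1/4)$ with $\nu(H)\le2\Lambda\omega$. Proposition \ref{prop:main} now gives (\ref{eq:oracle}).\epr

\subsection{Proof of Proposition \ref{prop:entry}}
Relations (\ref{eq:triangle})--(\ref{eq:optpen}) were obtained without any condition on $H$ or $\theta$.

\paragraph{(i):} By (\ref{eq:reg}) and (\ref{eq:noise}), $|h_i^TAz|\le b_i$, so $|z_i|\le b_i+\gamma_i\|z\|_1$. Sum this over $I$ and insert the result into $\|z\|_1\le2\|z_I\|_1+2\|x_J\|_1$, which follows from (\ref{eq:triangle}) and (\ref{eq:optreg}).

\paragraph{(ii):} Let $I$ be the support of $x^s$ and $r=\|H^TAz\|_\infty$. Summing $\bH(\gamma)$ over $I$ gives $sr\ge\|z_I\|_1-g\|z\|_1$. Hence, by (\ref{eq:triangle}) and (\ref{eq:optpen}),
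\[
2\|x_J\|_1+2\theta s\nu(H)\ge\|z_J\|_1-\|z_I\|_1+\theta\big(\|z_I\|_1-g\|z\|_1\big)\ge\mu\|z\|_1 .
\]
Finally, (\ref{eq:optpen}) implies $r\le2\nu(H)+\|z\|_1/(\theta s)$, and $\bH(\gamma)$ implies $\|z\|_\infty\le r+\|\gamma\|_\infty\|z\|_1$.\epr

\end{document}
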